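\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Nonlinear H\"older Bounds]{A Short Proof of the Nonlinear H\"older Bounds for the Monge-Amp\`ere Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figalli, Jhaveri, and Mooney showed how the interior $C^{2,\alpha}$ estimate for the Monge-Amp\`ere equation depends on the $C^\alpha$ norm of the right-hand side and on $1/\alpha$.
We derive both of their upper bounds from one short argument, which involves no smallness condition and does not use Caffarelli's $C^{2,\alpha}$ theorem.
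We then obtain their lower bounds from explicit smooth functions built out of a single cutoff.
\end{abstract}

\maketitle

\section{Introduction}

A quick way to prove Schauder's estimate for the Poisson equation $\Delta v=g$ is to solve $\Delta w_k=g(0)$ in dyadic balls, with boundary values $v$, and to sum the harmonic differences $w_{k+1}-w_k$ (see \cite{W2}).
The resulting bound is linear in $\|g\|_{C^\alpha}$ and grows like $1/\alpha$ as $\alpha\to0$.

Consider instead a strictly convex Alexandrov solution of
\begin{equation}
\label{eqn:MA}
\det D^2u=f\quad\text{in }B_1\subset\mathbb R^n,\qquad 0<\lambda\le f\le\Lambda<\infty .
\end{equation}
Caffarelli \cite{C1} proved that $u$ is locally $C^{2,\alpha}$ when $f\in C^\alpha$.
Figalli, Jhaveri, and Mooney \cite{FJM} found that the corresponding bound is far from linear, both in $\|f\|_{C^\alpha}$ and in $1/\alpha$.
The purpose of this note is to give a simpler proof of their three theorems.

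We write $\|\cdot\|_{C^\alpha}=\|\cdot\|_{L^\infty}+[\,\cdot\,]_{C^\alpha}$.
The modulus of strict convexity of $u$ enters only through a number $h_0\in(0,1]$ such that
\begin{equation}
\label{eqn:h0}
u(z)\ge u(x)+\langle p,z-x\rangle+h_0
\qquad\text{whenever } x\in B_{1/2},\ p\in\partial u(x),\ |z-x|=1/4 .
\end{equation}

\begin{thm}
\label{thm:poly}
Let $\alpha\in(0,1)$ and $f\in C^\alpha(B_1)$. Every strictly convex solution of \eqref{eqn:MA} satisfies
\[ \|D^2u\|_{C^\alpha(B_{1/2})}\le C\|f\|_{C^\alpha(B_1)}^{\rho} \]
with $\rho=\rho(n,\lambda,\Lambda,\alpha)>1$ and $C=C(n,\lambda,\Lambda,\alpha,h_0)$.
\end{thm}

\begin{thm}
\label{thm:exp}
If, in addition, $\alpha\le1/2$ and $\|f\|_{C^\alpha(B_1)}=1$, then
\[ \|D^2u\|_{C^\alpha(B_{1/2})}\le e^{C/\alpha}\le e^{\frac{2C}{\alpha}\log\frac1\alpha} \]
with $C=C(n,\lambda,\Lambda,h_0)$.
\end{thm}

The bound stated in \cite{FJM} is the one with the logarithm.
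The restriction $\alpha\le1/2$ is also made there, at the start of Section 3; some restriction is needed, since that bound tends to $1$ as $\alpha\to1$.
Both theorems follow from the single estimate
\begin{equation}
\label{eqn:main}
\|D^2u\|_{C^\alpha(B_{1/2})}\le\frac{h_0^{-n^2}}{1-\alpha}\big(2+[f]_{C^\alpha(B_1)}\big)^{C/\alpha}
\qquad\forall\alpha\in(0,1),
\end{equation}
where $C=C(n,\lambda,\Lambda)\geq 1$.
The next result shows that the form of the exponent cannot be improved. For $n=2$ it gives both parts of \cite[Theorem 1.3]{FJM}.

\begin{thm}
\label{thm:sharp}
Let $n\ge2$. There are dimensional constants $c,C>0$ and smooth convex functions $u_k:\mathbb R^n\to\mathbb R$, $k\ge1$, with a common modulus of strict convexity, such that $f_k:=\det D^2u_k$ takes values in $[2^{-n},2^n]$ and the following hold for every $\alpha\in(0,1)$.
\begin{enumerate}
\item[(a)] We have $\|f_k\|_{C^\alpha(B_1)}\to\infty$ as $k\to\infty$, and
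\[ \|D^2u_k\|_{C^\alpha(B_{1/2})}\ge c\,\big(\|f_k\|_{C^\alpha(B_1)}/C\big)^{1+c/\alpha}. \]
\item[(b)] If $k=\lceil1/\alpha\rceil$, then $\|f_k\|_{C^\alpha(B_1)}\le C$ and $\|D^2u_k\|_{C^\alpha(B_{1/2})}\ge e^{c/\alpha}$.
\end{enumerate}
\end{thm}

In \cite{FJM}, Theorem~\ref{thm:poly} is deduced from Caffarelli's theorem by rescaling and covering, and Theorem~\ref{thm:exp} needs a separate iteration that starts from a solution very close to a paraboloid.
The closest relative of our proof is that of Jian and Wang \cite{JW}, who carried the dyadic scheme above over to \eqref{eqn:MA}, with sections in place of balls.
We take from them the comparison functions $w_k$, the linear estimate for their differences, and the final summation.
O'Neill and Cheng \cite{OC,CO} tracked the eccentricity that accumulates in this scheme and bounded it by exponentials of Dini-type integrals.
In particular, an a priori estimate of the form \eqref{eqn:main}, and with it the removal of the logarithm, is already in \cite[Corollary 1.2]{CO}; our contribution is the proof.
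All of these arguments are perturbative: one passes to a small section where $f$ is almost constant, and then shows by induction that the smaller sections keep a controlled shape.
(A different approach, by a three-point maximum principle, was recently found by Hung, Liu, and Trudinger \cite{HLT}. Their $C^{2,\alpha}$ estimate is stated without explicit dependence on the data.)

Our observation is that neither the small initial section nor the induction on shapes is needed.
Let $w_k$ solve $\det D^2w_k=f(0)$ in the section of height $4^{-k}h_0$ at the origin, with boundary values $u$, and let $\omega_k$ be the oscillation of $f$ there.
Once this section is normalized by John's lemma, $D^2w_k(0)$ is comparable to the identity and $D^2(w_{k+1}-w_k)(0)=O(\omega_k)$, \emph{whether or not $\omega_k$ is small}. Hence
\begin{equation}
\label{eqn:key}
D^2w_{k+1}(0)\le(1+C\omega_k)\,D^2w_k(0).
\end{equation}
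An inequality between quadratic forms does not depend on the coordinates.
So each scale can be normalized independently of the others, and the inequalities \eqref{eqn:key} can be multiplied starting from $k=0$.
Since $\sum_k\omega_k\le C\alpha^{-1}\log(2+[f]_{C^\alpha})$, the product accounts for both nonlinear effects at once, and no covering argument is required.
The only regularity theorem for the Monge-Amp\`ere equation that we use is Pogorelov's, for a constant right-hand side.

Our examples, like those of Wang \cite{W1} and of \cite{FJM}, rely on anisotropic self-similarity.
Making the self-similarity discrete and stopping it after $k$ steps gives smooth functions directly.
There is then no profile to design, no Dirichlet problem to solve, and no approximation error to estimate.

Section~\ref{sec:upper} contains the proof of \eqref{eqn:main} and its two consequences, and Section~\ref{sec:lower} contains the examples.

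\section{Proof of Theorems~\ref{thm:poly} and~\ref{thm:exp}}
\label{sec:upper}

\subsection{Classical Facts and Notation}

Let $\Omega\subset\mathbb R^n$ be bounded, open, and convex. In (F2)--(F4), the functions are convex and continuous on $\overline\Omega$.
For (F1)--(F4) see \cite[Chapters 2 and 3 and the Appendix]{F} and \cite{P}; for (F5) see \cite[Chapter 6]{GT}.

\begin{enumerate}
\item[(F1)] \emph{John's lemma.} There is a linear map $L$ with $\det L=1$ such that $B_R(z)\subset L\Omega\subset B_{nR}(z)$ for some $z\in\mathbb R^n$ and $R>0$.
\item[(F2)] \emph{Comparison principle.} If $\det D^2v\ge\det D^2w$ in $\Omega$ and $v\le w$ on $\partial\Omega$, then $v\le w$ in $\Omega$.
\item[(F3)] \emph{Alexandrov's maximum principle.} If $\det D^2v\le\Lambda$ in $\Omega$ and $v=0$ on $\partial\Omega$, then $|v(y)|^n\le C(n)\Lambda(\diam\Omega)^{2n-1}\dist(y,\partial\Omega)$ for $y\in\Omega$.
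\item[(F4)] \emph{Pogorelov's theorem.} For each constant $\mu\in[\lambda,\Lambda]$, the problem $\det D^2w=\mu$ in $\Omega$, $w=0$ on $\partial\Omega$, has a unique solution, and it is smooth in $\Omega$. If $B_{4\delta}\subset\Omega\subset B_R$, then $\|w\|_{C^4(B_{2\delta})}\le C$ and $D^2w\ge C^{-1}\Id$ in $B_{2\delta}$, where $C=C(n,\lambda,\Lambda,\delta,R)$.
\item[(F5)] \emph{Linear Schauder estimate.} If $v$ is smooth and $\trace(AD^2v)=0$ in $B_{2\delta}$, where $A\ge C_0^{-1}\Id$ and $\|A\|_{C^2(B_{2\delta})}\le C_0$, then $\|v\|_{C^3(B_\delta)}\le C(n,\delta,C_0)\|v\|_{L^\infty(B_{2\delta})}$.
\end{enumerate}

In the rest of this section, a constant is ``universal'' if it depends only on $n$, $\lambda$, and $\Lambda$, and $C$ stands for various universal constants.
Matrices carry the operator norm, and $\partial_e:=\langle e,\nabla\rangle$ for $e\in\mathbb R^n$. We set
\[ N:=2+[f]_{C^\alpha(B_1)}. \]

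Fix a point of $B_{1/2}$, translate it to the origin, and subtract from $u$ a supporting affine function there.
Then $u\ge0=u(0)$, and $u\ge h_0$ on $\partial B_{1/4}$ by \eqref{eqn:h0}. For $k\ge0$, put
\[ r_k:=2^{-k}\sqrt{h_0},\qquad Z_k:=\{u<r_k^2\}\cap B_{1/4},\qquad \omega_k:=\osc_{Z_k}f . \]
Let $w_k$ be the convex solution of
\[
\begin{cases}
\det D^2w_k=f(0)&\text{in }Z_k\\
w_k=u=r_k^2&\text{on }\partial Z_k,
\end{cases}
\]
and let $v_k:=w_{k+1}-w_k$ in $Z_{k+1}$.
With $t_+:=(f(0)/\inf_{Z_k}f)^{1/n}$ and $t_-:=(f(0)/\sup_{Z_k}f)^{1/n}$, (F2) gives
\[ t_+(u-r_k^2)\le w_k-r_k^2\le t_-(u-r_k^2)\qquad\text{in }Z_k. \]
Since $|t_\pm-1|\le C\omega_k$ and $0\le u\le r_k^2$ in $Z_k$, it follows that
\begin{equation}
\label{eqn:close}
|u-w_k|\le C\omega_kr_k^2\qquad\text{in }Z_k .
\end{equation}

\subsection{The Shape of the Sections}

The first lemma concerns one scale at a time. Part (i) is Caffarelli's geometry of sections \cite{C2}; we include its short proof.

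\begin{lem}
\label{lem:scale}
There are universal constants $\delta,\theta\in(0,1)$ and, for each $k\ge0$, a linear map $L_k$ with $\det L_k=1$ such that the following hold for all $e\in\mathbb R^n$.
\begin{enumerate}
\item[(i)] $B_{4\delta r_k}\subset L_kZ_{k+1}\subset L_kZ_k\subset B_{Cr_k}$ and $Z_{k+1}\subset\theta Z_k$.
\item[(ii)] $|L_ke|^2\le C\,\partial_e^2w_k(0)$.
\item[(iii)] If $|L_ky|<\delta r_k$ and $0\le j\le3$, then
\[ |\partial_e^jw_k(y)|\le Cr_k^{2-j}|L_ke|^j\qquad\text{and}\qquad|\partial_e^jv_k(y)|\le C\omega_kr_k^{2-j}|L_ke|^j. \]
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_k$ be the map given by (F1) for $Z_k$.
Apply the rescaling $g\mapsto r_k^{-2}g(r_kL_k^{-1}\,\cdot\,)$ to $u$, $w_k$, and $w_{k+1}$.
It preserves the values of the Hessian determinants, hence $\lambda$, $\Lambda$, $f(0)$, and $\omega_k$.
By the chain rule, we may therefore assume that $L_k=\Id$, $r_k=1$, and $B_R(z)\subset Z_k\subset B_{nR}(z)$.

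By (F2), $u(y)\le1+\frac12\lambda^{1/n}(|y-z|^2-R^2)$ in $B_R(z)$. As $u(z)\ge0$, this gives $R\le C$, and so $Z_k\subset B_C$.
Now apply (F3) to $u-1/4$ in $Z_{k+1}$, where it equals $-1/4$ at the origin, and to $u-1$ in $Z_k$, where it is less than $-3/4$ on $Z_{k+1}$.
We obtain a universal $\delta\in(0,1)$ such that
\[ B_{4\delta}\subset Z_{k+1}\qquad\text{and}\qquad Z_{k+1}+B_{4\delta}\subset Z_k . \]
Since $Z_{k+1}\subset B_C$, the second inclusion gives $(1+4\delta/C)Z_{k+1}\subset Z_k$. This proves (i).

By (i) and (F4), in $B_{2\delta}$ both $w_k$ and $w_{k+1}$ have $C^4$ norm at most $C$ and Hessian at least $C^{-1}\Id$.
This proves (ii) and the first bound in (iii).
The two functions have the same Hessian determinant, so
\[ \trace(AD^2v_k)=0\quad\text{in }B_{2\delta},\qquad A:=\int_0^1\cof\big((1-t)D^2w_k+tD^2w_{k+1}\big)\,dt . \]
Here $A\ge C^{-1}\Id$ and $\|A\|_{C^2(B_{2\delta})}\le C$.
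Also, $|v_k|\le C\omega_k$ in $B_{2\delta}$, by \eqref{eqn:close} and because $\omega_{k+1}\le\omega_k$.
The second bound in (iii) now follows from (F5).
\end{proof}

The second lemma multiplies the scales together.

\begin{lem}
\label{lem:product}
For a suitable universal $C$, we have $\|L_k\|\le M:=r_0^{1-n}N^{C/\alpha}$ for all $k\ge0$.
\end{lem}

\begin{proof}
By (iii) and (ii),
\[ \partial_e^2w_{k+1}(0)\le\partial_e^2w_k(0)+C\omega_k|L_ke|^2\le(1+C\omega_k)\,\partial_e^2w_k(0), \]
which is \eqref{eqn:key}. Multiplying these inequalities, and using (ii) at scale $k$ and (iii) at scale $0$, we get
\[ |L_ke|^2\le C\exp\Big(C\sum_{i\ge0}\omega_i\Big)|L_0e|^2 . \]
By (i), $B_{4\delta r_0}\subset L_0B_{1/4}$, so $\|L_0^{-1}\|\le C/r_0$. As $\det L_0=1$, this gives $\|L_0\|\le\|L_0^{-1}\|^{n-1}\le Cr_0^{1-n}$.
Again by (i), $Z_i\subset\theta^iB_{1/4}$, so $\omega_i\le\min\{\Lambda,N\theta^{i\alpha}\}$.
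Splitting the sum at the first index with $N\theta^{i\alpha}\le1$, we find
\[ \sum_{i\ge0}\omega_i\le\Lambda\Big\lceil\frac{\log N}{\alpha|\log\theta|}\Big\rceil+\frac1{1-\theta^\alpha}\le\frac C\alpha\log N . \]
The lemma follows, since $N^{1/\alpha}\ge2$ lets us absorb universal factors into $N^{C/\alpha}$.
\end{proof}

\subsection{Conclusion of the Proof}

The sections are now comparable to balls, up to powers of $M$, and we can sum as for the Poisson equation.

\begin{proof}[Proof of \eqref{eqn:main}]
Since $\|L_k^{-1}\|\le\|L_k\|^{n-1}\le M^{n-1}$, Lemma~\ref{lem:scale}(i) gives $\diam Z_k\le CM^{n-1}r_k$. Hence
\[ \omega_k\le CNM^{n-1}r_k^\alpha . \]
Set $s_k:=\delta r_k/M$ and $K:=CNM^{n+2}/r_0$. If $y\in B_{s_k}$, then $|L_ky|<\delta r_k$, and in particular $y\in Z_{k+1}$.
Thus \eqref{eqn:close} and Lemma~\ref{lem:scale}(iii) yield, for $|e|=1$ and $0\le j\le3$,
\begin{equation}
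\label{eqn:pieces}
|u-w_k|\le Ks_k^{2+\alpha}\qquad\text{and}\qquad|\partial_e^jv_k|\le Ks_k^{2+\alpha-j}\qquad\text{in }B_{s_k}.
\end{equation}
Put $v_{-1}:=w_0$ and $s_{-1}:=s_0$. By the first bound in Lemma~\ref{lem:scale}(iii), the second estimate in \eqref{eqn:pieces} also holds for $k=-1$.

Let $Q_k$ be the second order Taylor polynomial of $v_k$ at the origin.
By \eqref{eqn:pieces}, the series $P:=\sum_{k\ge-1}Q_k$ converges to a polynomial of degree at most two, with $\|D^2P\|\le CKs_0^\alpha/\alpha$.
Given $0<|y|<s_0$, choose $m\ge0$ with $s_{m+1}\le|y|<s_m$. Since $w_m=\sum_{k<m}v_k$, at the point $y$ we have
\begin{align*}
|u-P|&\le|u-w_m|+\sum_{k<m}|v_k-Q_k|+\sum_{k\ge m}|Q_k|\\
&\le K\Big(s_m^{2+\alpha}+s_m^3\sum_{k<m}s_k^{\alpha-1}+3s_m^2\sum_{k\ge m}s_k^\alpha\Big)
\le K'|y|^{2+\alpha},
\end{align*}
where $K':=CK/(\alpha(1-\alpha))$.

The numbers $K'$ and $s_0\le 1$ do not depend on the point that we moved to the origin.
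Returning to the original function and coordinates, we have found for each $x\in B_{1/2}$ a polynomial $P_x$ of degree at most two such that
\begin{equation}
\label{eqn:pointwise}
\|D^2P_x\|\le K's_0^\alpha\qquad\text{and}\qquad|u(y)-P_x(y)|\le K'|y-x|^{2+\alpha}\quad\forall y\in B_{s_0}(x).
\end{equation}
In particular, $\nabla u(x)=\nabla P_x(x)$.
Let $x,x'\in B_{1/2}$ and $d:=|x-x'|>0$.
If $d<s_0/2$, then $|P_x-P_{x'}|\le9K'd^{2+\alpha}$ in $B_d(x')$.
By scaling and the equivalence of norms on polynomials of degree at most two,
\[ d^{-1}|\nabla P_x(x')-\nabla u(x')|+\|D^2P_x-D^2P_{x'}\|\le CK'd^\alpha . \]
The bound on the first term shows that $\nabla u$ is differentiable at $x$, with $D^2u(x)=D^2P_x$.
The bound on the second term holds for $d\ge s_0/2$ as well, by the first inequality in \eqref{eqn:pointwise}. Therefore,
\[ \|D^2u\|_{C^\alpha(B_{1/2})}\le CK'\le\frac{r_0^{-(n^2+n-1)}}{\alpha(1-\alpha)}N^{C/\alpha}. \]
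As $r_0^2=h_0\le1$ and $1/\alpha\le N^{1/\alpha}$, this proves \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:poly} and~\ref{thm:exp}]
Since $\|f\|_{C^\alpha(B_1)}\ge\lambda$, we have $N\le(1+2/\lambda)\|f\|_{C^\alpha(B_1)}$. So \eqref{eqn:main} gives Theorem~\ref{thm:poly} with $\rho=C/\alpha$.
Under the hypotheses of Theorem~\ref{thm:exp}, the right-hand side of \eqref{eqn:main} is at most $2h_0^{-n^2}3^{C/\alpha}\le(2h_0^{-n^2}3^C)^{1/\alpha}$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
\label{sec:lower}

In this section, all constants depend only on $n$.

\subsection{Construction of $u_k$ and $f_k$}

Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ in $B_{1/2}$. For $a>1$, set
\[ A:=\diag(a,a^{-1},1,\dots,1)\qquad\text{and}\qquad\phi(x):=\big(1-\eta(x)\big)\frac{|x|^2}2+\eta(x)\frac{|Ax|^2}2 . \]
Since $D^2\phi\to\Id$ uniformly as $a\to1$, we can fix $a\in(1,3/2]$ so that $\frac12\Id\le D^2\phi\le2\Id$ in $\mathbb R^n$.
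Let $T:=4A$ and $b:=\|T\|=4a$.
Because $\|T^{-1}\|=a/4<1/2$, the ellipsoids $E_j:=T^{-j}B_1$ are nested and $\overline{E_1}\subset B_{1/2}$. Define
\[ u_k(x):=16^{-j}\phi(T^jx), \]
where $j=j(x)$ is the largest index in $\{0,\dots,k\}$ with $x\in E_j$, and $j=0$ if $x\notin B_1$.

For $1\le j\le k$ and $x$ near $\partial E_j$, we have $\eta(T^{j-1}x)=1$ and $\eta(T^jx)=0$.
So the formulas with indices $j-1$ and $j$ both equal $|A^jx|^2/2$ there. Hence $u_k$ is smooth, and
\begin{equation}
\label{eqn:hessian}
D^2u_k(x)=A^jD^2\phi(T^jx)A^j,\qquad f_k(x)=(\det D^2\phi)(T^jx),\qquad j=j(x).
\end{equation}
In particular, $u_k$ is convex, $2^{-n}\le f_k\le2^n$, and $|\nabla f_k|\le Cb^k$. As $\min\{1,t\}\le t^\alpha$ for $t\geq 0$, it follows that
\begin{equation}
\label{eqn:fk}
\|f_k\|_{C^\alpha(B_1)}\le Cb^{k\alpha}\qquad\forall\alpha\in(0,1).
\end{equation}

We next check the strict convexity. In $E_j$ we have $|x|\le(a/4)^j\le a^{-2j}$, because $a^3\le4$.
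So \eqref{eqn:hessian} gives $D^2u_k(x)\ge\frac12\min\{|x|,1\}\Id$ in $\mathbb R^n$.
At most a quarter of a segment of length $d$ lies in $B_{d/8}$.
Taylor's formula with integral remainder therefore yields
\[ u_k(y)-u_k(x)-\langle\nabla u_k(x),y-x\rangle\ge C^{-1}|y-x|^2\min\{|y-x|,1\}, \]
which is a modulus independent of $k$.

\subsection{The Lower Bounds}

We have $u_k=|A^{k+1}x|^2/2$ near the origin, and $u_k=|A^kx|^2/2$ near the point $b^{-k}e_1\in\partial E_k\subset B_{1/2}$.
Comparing $\partial_{11}u_k$ at these two points gives
\begin{equation}
\label{eqn:lower}
\|D^2u_k\|_{L^\infty(B_{1/2})}\ge a^{2k}\qquad\text{and}\qquad[D^2u_k]_{C^\alpha(B_{1/2})}\ge(a^2-1)a^{2k}b^{k\alpha}.
\end{equation}
Define $c>0$ by $b^c=a^2$. Since $\log b>1$, we have $c\le2\log a\le a^2-1$. By \eqref{eqn:lower} and \eqref{eqn:fk},
\[ [D^2u_k]_{C^\alpha(B_{1/2})}\ge c\,(b^{k\alpha})^{1+c/\alpha}\ge c\,\big(\|f_k\|_{C^\alpha(B_1)}/C\big)^{1+c/\alpha}. \]
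The left-hand side tends to infinity with $k$, so Theorem~\ref{thm:poly} forces $\|f_k\|_{C^\alpha(B_1)}\to\infty$. This proves (a).

Finally, let $k=\lceil1/\alpha\rceil$, so that $1\le k\alpha\le2$.
Then \eqref{eqn:fk} gives $\|f_k\|_{C^\alpha(B_1)}\le Cb^2$, while \eqref{eqn:lower} gives $\|D^2u_k\|_{C^\alpha(B_{1/2})}\ge a^{2/\alpha}\ge e^{c/\alpha}$. This proves (b). \qed

\end{document}
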